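\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\theoremstyle{definition}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}
\newcommand{\ddt}{\frac{d}{dt}}

\title[Convective Cahn-Hilliard equation: a short proof]
{A short proof of global solvability and blow up for the convective
Cahn-Hilliard equation with a concave potential}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider zero mean periodic solutions of the equation
$u_t+uu_x+(u_{xx}+u|u|^p)_{xx}=0$. Eden, Kalantarov and Zelik proved that all
of them are global and bounded when $0<p<\frac49$, and that some of them blow up
when $p\ge2$. We derive each statement from two integral identities and the
H\"older and Young inequalities. Global solvability comes from one explicit cubic
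Lyapunov function, and blow up from the fact that the Cahn-Hilliard energy cannot
increase once it is sufficiently negative. The arguments cover the larger
ranges $0<p<\frac12$ and $p>\frac23(\sqrt7-1)\approx1.097$.
\end{abstract}

\maketitle

\section{Introduction}
A convective term can suppress blow up in a parabolic equation. The classical
example is the Dirichlet problem for $u_t+uu_x=u_{xx}+u|u|^p$ on an interval,
where the maximum principle shows that this happens exactly for $p\le1$, see
\cite{CLS,LPSS}. This note deals with a fourth order counterpart, which has no
maximum principle: the convective Cahn-Hilliard (CH) equation
\begin{equation}\label{ch}
u_t+uu_x+\bigl(u_{xx}+f(u)\bigr)_{xx}=0,\qquad f(u):=u|u|^p,\qquad
u\big|_{t=0}=u_0,
\end{equation}
on $\Omega=[-L,L]$ with periodic boundary conditions.

Eden, Kalantarov and Zelik \cite[Theorem 1.1]{EKZ} proved global solvability of
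\eqref{ch} for $0<p<\frac49$ and the existence of blowing up solutions for
$p\ge2$. Later, Bilgin, Kalantarov and Zelik \cite{BKZ} reached $p\le\frac12$
for a different problem, with Dirichlet conditions and the convective term
$(u|u|)_x$. They use an exponential weight, which is not available on a circle.

Our purpose is to give a short and self-contained proof of the theorem of
\cite{EKZ}. It yields the following stronger statement.

\begin{theorem}\label{main}
If $0<p<\frac12$, then every $u_0\in L^2(\Omega)$ with zero mean generates a
unique solution of \eqref{ch}. This solution is defined for all $t\ge0$ and is
bounded in $L^2(\Omega)$ uniformly in time.

If $p\ge2$, or more generally $p>p_0:=\frac23(\sqrt7-1)$, then some smooth data
with zero mean generate solutions which blow up in finite time.
\end{theorem}

The range $\frac12\le p\le p_0$ is not settled here. We now describe the
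sections and compare the arguments with earlier ones.

Section \ref{s2} fixes the notation and supplies the routine local theory.

Blow up is proved in Section \ref{s3}. In \cite{EKZ}, where the details are
given for $f(u)=u^3$, the unknown is rescaled by an exponential in time and
Levine's concavity method \cite{Le} is adapted to the resulting non-autonomous
equation. We observe instead that, when the energy is very negative, the
convective flux is smaller than the CH flux. The energy then decreases as it does
without convection, and the classical first order differential inequality for
gradient flows applies (cf. \cite{Ba}, and \cite{ES} for the CH equation).

Global existence is proved in Section \ref{s4}. The proof in \cite{EKZ} follows
the background flow method \cite{NST}. It needs the sharp auxiliary functions of
Bronski and Gambill \cite{BG}, Goodman's minimization over their translates
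\cite{G}, and a Gronwall lemma with a parameter \cite{GPZ}. We replace all three
by the time derivative of the single function
\begin{equation}\label{V}
V(u):=2\sqrt L\,\|u\|_{L^2}^3-\int_\Omega hu^2\,dx,
\qquad\text{where}\quad h_x=u,\quad\int_\Omega h\,dx=0.
\end{equation}
The fact that the Burgers term makes $\int hu^2$ grow at a rate comparable to
$\int u^4$ is not new. It is the div-curl mechanism of Tartar \cite{Ta},
written in terms of the primitive $h$ as in the work of De Lellis, Otto and
Westdickenberg \cite{DOW} and, for the Kuramoto-Sivashinsky equation ($p=0$), of
Giacomelli and Otto \cite{GO}. A local form of our identity \eqref{cubic} for that
equation appears in \cite[Appendix B]{LKQZ}. Also for $p=0$, Goldman, Josien and
Otto \cite{GJO} extract dissipation from the Burgers term through increments of
$u$, and Ingimarson, Kukavica and Xu \cite{IKX} do so by correcting the energy
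with an integral over the scales of the heat semigroup. These finer tools give a
much better dependence on $L$, which we do not pursue. What we add is that the
remaining terms in the derivative of $\int hu^2$ are absorbed, at each time, by
the derivative of $\|u\|_{L^2}^3$.

Section \ref{s5} applies the same function $V$ to equations of
Kolmogorov-Sivashinsky-Spiegel type and answers a question left open in
\cite{EKZ}.

\section{Notation and preliminaries}\label{s2}
All functions are $2L$-periodic in $x$. We write $\|\cdot\|$ and $(\cdot,\cdot)$
for the norm and the scalar product of $L^2(\Omega)$, use the same brackets for
duality, and denote the mean value of $v$ by $\langle v\rangle$. The zero mean
subspace of the periodic Sobolev space $H^m$ is $\dot H^m$. Positive constants
$c,C$ depend only on $p$ and $L$.

A function $v\in\dot H^1$ has a zero within distance $L$ of any point, so
\begin{equation}\label{sup}
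\|v\|_{L^\infty}\le\sqrt L\,\|v_x\|.
\end{equation}
Let $h$ be the zero mean primitive of $u$, and let $\mu:=u_{xx}+f(u)$.
Equation \eqref{ch} can then be written in either of the forms
\begin{equation}\label{eq}
u_t=-uu_x-\mu_{xx},\qquad
h_t=-\tfrac12\bigl(u^2-\langle u^2\rangle\bigr)-\mu_x.
\end{equation}
Solutions are understood in the sense of distributions and belong to
$$
X^k_T:=C([0,T],\dot H^k)\cap L^2([0,T],\dot H^{k+2}).
$$
As in \cite{EKZ}, the basic class is $k=0$ for $p<4$ and $k=1$ for $p\ge4$.
The next statement is standard, and we include its proof for completeness.

\begin{proposition}\label{local}
Let either $k=0$ and $0<p<4$, or $k=1$ and $p\ge1$. For $u_0\in\dot H^k$,
problem \eqref{ch} has a unique maximal solution, which lies in $X^k_T$ for every
$T$ less than its lifespan $T_*$. If $T_*<\infty$, then
$\|u(t)\|_{H^k}\to\infty$ as $t\to T_*$. When both values of $k$ are admissible,
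they give the same solution and the same $T_*$.
\end{proposition}

\begin{proof}
By Fourier series, the problem $w_t+w_{xxxx}=g$, $w(0)=u_0$ has a unique
solution, and
$\|w\|_{X^k_T}\le C\bigl(\|u_0\|_{H^k}+\|g\|_{L^2([0,T],\dot H^{k-2})}\bigr)$.
Put $N(u):=-f(u)_{xx}-uu_x$ and $q:=\max\{1,p\}$. In the two cases, respectively,
\begin{align*}
\|N(u)-N(v)\|_{H^{-2}}&\le C(1+\|u\|_{L^\infty}+\|v\|_{L^\infty})^q\,\|u-v\|,\\
\|N(u)-N(v)\|_{H^{-1}}&\le C(1+\|u\|_{H^1}+\|v\|_{H^1})^q\,\|u-v\|_{H^1}.
\end{align*}
The interpolation inequality $\|u\|_{L^\infty}^8\le C\|u\|^6\|u_{xx}\|^2$ embeds
$X^0_T$ in $L^8([0,T],L^\infty)$. Hence, for $T\le1$, the map
$N:X^k_T\to L^2([0,T],\dot H^{k-2})$ has Lipschitz constant $C(1+R)^qT^\theta$ on
the ball of radius $R$, where $\theta=\frac12-\frac q8>0$ for $k=0$ and
$\theta=\frac12$ for $k=1$. The contraction principle gives uniqueness, and
existence for a time depending only on a bound for $\|u_0\|_{H^k}$. This proves
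the first two assertions.

If $1\le p<4$, testing the equation for the $H^1$ solution with $-u_{xx}$ gives
$$
\ddt\|u_x\|^2=-2\|u_{xxx}\|^2-2\bigl(f'(u)u_x+\tfrac12u^2,u_{xxx}\bigr)
\le C(1+\|u\|_{L^\infty})^{2p}\|u_x\|^2.
$$
Since $2p<8$, the Gronwall inequality prevents $\|u_x\|$ from blowing up before
the $L^2$ solution does. The last assertion follows by uniqueness.
\end{proof}

\begin{remark}
This regularity justifies every differentiation in time made in the paper.
Indeed, the Fourier partial sums of $u$ converge in $X^k_T$, and those of $u_t$
converge in $L^2([0,T],\dot H^{k-2})$. For $k=0$ we pair $u_t$ with $u$ and $hu$,
and $h_t$ with $u^2$. By \eqref{sup}, the maps $u\mapsto hu$ and $u\mapsto u^2$
are continuous from $X^0_T$ to $L^2([0,T],H^2)$ and $L^2([0,T],H^1)$,
respectively. For $k=1$ we pair $u_t$ with $u_{xx}$ and $f(u)$, and $h_t$ with
$h$; these three maps are continuous from $X^1_T$ to $L^2([0,T],H^1)$. So the
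integrated chain rule for the partial sums passes to the limit. The quantities we
differentiate are thus absolutely continuous, and the identities hold for almost
all $t$.
\end{remark}

\section{Blow up for the convective CH equation}\label{s3}
Here we work with the usual CH energy
$$
E(u):=\frac12\|u_x\|^2-\frac1{p+2}A^{p+2},\qquad A:=\|u\|_{L^{p+2}}.
$$

\begin{theorem}\label{blow}
Let $p\ge2$. There is $M=M(p,L)>0$ such that $T_*<\infty$ for every
$u_0\in\dot H^1$ with $E(u_0)<-M$.
\end{theorem}

\begin{proof}
We have $\ddt E(u)=-(u_t,\mu)=(h_t,\mu_x)$. Testing the second equation in
\eqref{eq} with $\mu_x$ and with $h$ therefore gives
\begin{equation}\label{two}
\ddt E(u)=-\|\mu_x\|^2-\tfrac12(u^2,\mu_x),\qquad
\frac12\ddt\|h\|^2=-(\mu_x,h)-\tfrac12(u^2,h).
\end{equation}
Consider a time at which $E(u)<-M$. Then $h\ne0$ and
$\|u_x\|^2\le\frac2{p+2}A^{p+2}$. Since $\|h\|\le CA$ by \eqref{sup}, there is
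$a=a(p,L)>0$ such that
\begin{equation}\label{flux}
-(\mu_x,h)=(\mu,u)=A^{p+2}-\|u_x\|^2\ge\frac p{p+2}A^{p+2}\ge2aA^{p+1}\|h\|.
\end{equation}
In particular, $\|\mu_x\|\ge2aA^{p+1}$. On the other hand, $A^{p+2}>M$ and
$p+2\ge4$. So, if $M$ is fixed large enough, the H\"older inequality gives
\begin{equation}\label{small}
\tfrac12\|u^2\|\le CA^2\le aA^{p+1}.
\end{equation}
Inserting these bounds in \eqref{two}, we obtain
$$
\ddt E(u)\le0,\qquad \ddt\|h\|\ge aA^{p+1}\ge c\|h\|^{p+1}.
$$
By the first inequality and continuity, the condition $E(u)<-M$ persists on
$[0,T_*)$. The second one then gives $0<\|h(t)\|^{-p}\le\|h(0)\|^{-p}-cpt$ on
this interval, so $T_*$ is finite.
\end{proof}

The hypothesis holds for $u_0=\lambda\sin(\pi x/L)$ with large $\lambda$. By
Proposition \ref{local}, the corresponding solution satisfies
$\|u(t)\|_{H^1}\to\infty$ as $t\to T_*$, and also $\|u(t)\|\to\infty$ if $p<4$.
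This proves the blow up statement of \cite{EKZ}. The additional exponents in
Theorem \ref{main} need one more inequality.

\begin{proposition}
Theorem \ref{blow} also holds for $p_0<p<2$.
\end{proposition}

\begin{proof}
The assumption $p\ge2$ was used only in \eqref{small}, where any bound
$\|u^2\|\le CA^\sigma$ with $\sigma<p+1$ is sufficient. Let $E(u)<0$. Since $u$
has a zero and $\|u_x\|^2\le A^{p+2}$,
$$
\|u\|_{L^\infty}^{(p+4)/2}\le C\int_\Omega|u|^{(p+2)/2}|u_x|\,dx\le CA^{p+2}.
$$
Consequently,
$$
\|u^2\|\le\|u\|_{L^\infty}^{(2-p)/2}A^{(p+2)/2}\le CA^\sigma,\qquad
\sigma=\frac{(p+2)(8-p)}{2(p+4)}.
$$
The condition $\sigma<p+1$ reads $3p^2+4p-8>0$, that is, $p>p_0$.
\end{proof}

\section{The convective CH equation: global solutions}\label{s4}
We turn to the first part of Theorem \ref{main}, which we prove in a
quantitative form.

\begin{theorem}\label{glob}
Let $0<p<\frac12$ and $u_0\in\dot H^0$. Then $T_*=\infty$ and
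\begin{equation}\label{dis}
\|u(t)\|^3\le3\|u_0\|^3e^{-t}+C,\qquad t\ge0.
\end{equation}
\end{theorem}

\begin{proof}
Put $D:=\|\mu\|^2+\|u_{xx}\|^2$. Testing the first equation in \eqref{eq} with
$2u$ and using $f(u)=\mu-u_{xx}$, we get
\begin{equation}\label{l2}
\ddt\|u\|^2=-2(\mu,u_{xx})=\|f(u)\|^2-D.
\end{equation}
Next, $(hu)_{xx}=3uu_x+hu_{xx}$, so \eqref{eq} and integration by parts give
\begin{align*}
(h_t,u^2)&=-\tfrac12\|u\|_{L^4}^4+\tfrac1{4L}\|u\|^4+(\mu,2uu_x),\\
2(u_t,hu)&=\tfrac23\|u\|_{L^4}^4-(\mu,6uu_x+2hu_{xx}).
\end{align*}
The sum of these two lines is
\begin{equation}\label{cubic}
\ddt(h,u^2)=\tfrac16\|u\|_{L^4}^4+\tfrac1{4L}\|u\|^4-(\mu,4uu_x+2hu_{xx}).
\end{equation}
Applying \eqref{sup} to $u_x$ and to $h$, we bound the last term by
$$
|(\mu,4uu_x+2hu_{xx})|\le6\sqrt L\,\|u\|\,\|\mu\|\,\|u_{xx}\|
\le3\sqrt L\,\|u\|\,D.
$$
Now multiply \eqref{l2} by $3\sqrt L\,\|u\|$ and subtract \eqref{cubic}. The terms
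with $D$ cancel, and the function $V=2\sqrt L\,\|u\|^3-(h,u^2)$ from \eqref{V}
satisfies
\begin{equation}\label{key}
\ddt V+\tfrac16\|u\|_{L^4}^4+\tfrac1{4L}\|u\|^4
\le3\sqrt L\,\|u\|\,\|f(u)\|^2.
\end{equation}
By the H\"older inequality, the right-hand side is at most
$C\|u\|_{L^4}^{2p+3}$. Since $2p+3<4$, this does not exceed
$\frac16\|u\|_{L^4}^4+C$. Moreover, $|(h,u^2)|\le\sqrt L\,\|u\|^3$ by
\eqref{sup}, so
\begin{equation}\label{equiv}
\sqrt L\,\|u\|^3\le V\le3\sqrt L\,\|u\|^3.
\end{equation}
We conclude that
\begin{equation}\label{ode}
\ddt V+cV^{4/3}\le C.
\end{equation}
By the Young inequality, $\ddt V+V\le C$, and hence $V(t)\le V(0)e^{-t}+C$.
Together with \eqref{equiv}, this gives \eqref{dis} on $[0,T_*)$, and
Proposition \ref{local} yields $T_*=\infty$.
\end{proof}

The proof of Theorem \ref{main} is now complete.

\begin{remark}
For large $K$, the function $K(1+t^{-3})$ is a supersolution of \eqref{ode}.
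Therefore $\|u(t)\|\le C(1+t^{-1})$ for all $t>0$, whatever the initial data.
\end{remark}

\section{A related problem}\label{s5}
Consider, again with periodic conditions, the equation
\begin{equation}\label{kss}
u_t+uu_x+\bigl(u_{xx}+f(u)-\delta u^3\bigr)_{xx}=0,\qquad\delta\ge0.
\end{equation}
For $f(u)=2u$ this is the Kolmogorov-Sivashinsky-Spiegel equation, and a
dissipative estimate which is uniform as $\delta\to0$ is proved in
\cite[Theorem 5.1]{EKZ}. The same question for $f(u)=u|u|^p$ with $p<\frac49$ is
left open in \cite[Remark 5.2]{EKZ}. The function $V$ handles both cases.

\begin{theorem}
Let $f(u)=2u$, or $f(u)=u|u|^p$ with $0<p<\frac12$. For every $\delta\ge0$ and
$u_0\in\dot H^0$, equation \eqref{kss} has a unique global solution with
$u(0)=u_0$. It satisfies \eqref{dis} with a constant $C$ independent of $\delta$.
\end{theorem}

\begin{proof}
The local theory for $k=0$ applies with $q=2$. We keep the notation
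$\mu=u_{xx}+f(u)$. The right-hand sides of \eqref{l2} and \eqref{cubic} acquire
the additional terms
$$
2\delta(u^3,u_{xx})=-6\delta\|uu_x\|^2
\quad\text{and}\quad
\delta(u^3,4uu_x+2hu_{xx})=-6\delta(h,u^2u_x^2),
$$
respectively, where we have used $(u^4,u_x)=0$. Their contribution to $\ddt V$ is
$$
-6\delta\int_\Omega\bigl(3\sqrt L\,\|u\|-h\bigr)u^2u_x^2\,dx,
$$
which is non-positive by \eqref{sup}. Thus \eqref{key} still holds, and the
rest of the proof of Theorem \ref{glob} is unchanged (with $p=0$ if $f(u)=2u$).
\end{proof}

\begin{thebibliography}{99}

\bibitem{Ba} J.M. Ball, \emph{Remarks on blow-up and nonexistence theorems for
nonlinear evolution equations}, Quart. J. Math. Oxford \textbf{28} (1977),
473--486.

\bibitem{BKZ} B. Bilgin, V. Kalantarov and S. Zelik, \emph{Preventing blow up by
convective terms in dissipative PDEs}, J. Math. Fluid Mech. \textbf{18} (2016),
463--479; arXiv:1509.03845.

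\bibitem{BG} J.C. Bronski and T.N. Gambill, \emph{Uncertainty estimates and $L_2$
bounds for the Kuramoto-Sivashinsky equation}, Nonlinearity \textbf{19} (2006),
2023--2039.

\bibitem{CLS} T.F. Chen, H.A. Levine and P.E. Sacks, \emph{Analysis of a
convective reaction-diffusion equation}, Nonlinear Anal. \textbf{12} (1988),
1349--1370.

\bibitem{DOW} C. De Lellis, F. Otto and M. Westdickenberg, \emph{Minimal entropy
conditions for Burgers equation}, Quart. Appl. Math. \textbf{62} (2004),
687--700.

\bibitem{EKZ} A. Eden, V.K. Kalantarov and S.V. Zelik, \emph{Global solvability
and blow up for the convective Cahn-Hilliard equations with concave potentials},
J. Math. Phys. \textbf{54} (2013), 041502. Statements are numbered as in
arXiv:1208.3439.

\bibitem{ES} C.M. Elliott and S. Zheng, \emph{On the Cahn-Hilliard equation},
Arch. Rational Mech. Anal. \textbf{96} (1986), 339--357.

\bibitem{GPZ} S. Gatti, V. Pata and S. Zelik, \emph{A Gronwall-type lemma with
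parameter and dissipative estimates for PDEs}, Nonlinear Anal. \textbf{70}
(2009), 2337--2343.

\bibitem{GO} L. Giacomelli and F. Otto, \emph{New bounds for the
Kuramoto-Sivashinsky equation}, Comm. Pure Appl. Math. \textbf{58} (2005),
297--318.

\bibitem{GJO} M. Goldman, M. Josien and F. Otto, \emph{New bounds for the
inhomogenous Burgers and the Kuramoto-Sivashinsky equations}, Comm. Partial
Differential Equations \textbf{40} (2015), 2237--2265.

\bibitem{G} J. Goodman, \emph{Stability of the Kuramoto-Sivashinsky and related
systems}, Comm. Pure Appl. Math. \textbf{47} (1994), 293--306.

\bibitem{IKX} B. Ingimarson, I. Kukavica and Q. Xu, \emph{An $L^{5/6}$ bound for
the periodic Kuramoto-Sivashinsky equation}, arXiv:2611.04134 (2026).

\bibitem{Le} H.A. Levine, \emph{Some nonexistence and instability theorems for
solutions of formally parabolic equations of the form $Pu_t=-Au+F(u)$}, Arch.
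Rational Mech. Anal. \textbf{51} (1973), 371--386.

\bibitem{LPSS} H.A. Levine, L.E. Payne, P.E. Sacks and B. Straughan,
\emph{Analysis of a convective reaction-diffusion equation II}, SIAM J. Math.
Anal. \textbf{20} (1989), 133--147.

\bibitem{LKQZ} Z. Li, Q. Ke, Z. Qiu and X.-Y. Zhang, \emph{Polylogarithmic
velocity bounds and multiscale stability estimates for the Kuramoto-Sivashinsky
equation on the real line}, arXiv:2612.32945 (2026).

\bibitem{NST} B. Nicolaenko, B. Scheurer and R. Temam, \emph{Some global
dynamical properties of the Kuramoto-Sivashinsky equations: nonlinear stability
and attractors}, Physica D \textbf{16} (1985), 155--183.

\bibitem{Ta} L. Tartar, \emph{Compensated compactness and applications to partial
differential equations}, in: Nonlinear Analysis and Mechanics: Heriot-Watt
Symposium, Vol. IV, Pitman, 1979, 136--212.

\end{thebibliography}
\end{document}
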